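\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Convexity of theta functions]{On convexity of theta functions and the Clifford problem of van der Geer and Schoof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L\subset\R^N$ be a lattice and let $\theta(t;L)=\sum_{x\in L}e^{-\pi t|x|^2}$ be its theta function. We prove that $\log\theta(t;L)$ is a strictly convex function of $\log t$, for every lattice in every dimension. As a consequence we obtain, in sharp form, the arithmetic Clifford theorem sought by van der Geer and Schoof. If $F$ is a number field and $D$ is an Arakelov divisor with $0\le\deg D\le\log|\mathrm{disc}\,F|$, then
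$$h^0(D)\le\tfrac12\deg D+c_F,$$
where $c_F$ is the maximum of $h^0$ in degree zero. This constant is optimal. It is less than $0.083$ and decays exponentially in $n=[F:\Q]$, while the earlier bound of Groenewegen has an additive term of order $n\log n$. We extend the inequality to semistable bundles of any rank, and we show that near equality in the middle range singles out quadratic extensions.
\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

Let $L\subset\R^N$, $N\ge1$, be a lattice of full rank, with covolume $V(L)$ and dual lattice $L^*$. Its theta function is
\begin{equation}\label{theta}
\theta(t;L)=\sum_{x\in L}e^{-\pi t|x|^2},\qquad t>0,
\end{equation}
and the Poisson summation formula reads
\begin{equation}\label{Poisson}
\theta(t;L)=V(L)^{-1}\,t^{-N/2}\,\theta(1/t;L^*).
\end{equation}

In dimension one the following property is known. It underlies Montgomery's theorem on rectangular lattices \cite[Theorem 2]{Mon}, and it appears as a refined logarithmic convexity in Faulhuber--Steinerberger \cite{FS}.

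\begin{theorem}\label{ThZ}
The function $u\mapsto\log\theta(e^u;\Z)$ is strictly convex on $\R$.
\end{theorem}

For a general lattice, \eqref{theta} and \eqref{Poisson} show that $\theta(t;L)$ decreases and that $t^{N/2}\theta(t;L)$ increases. These two facts are basic in the transference theorems of Banaszczyk \cite{Ban} and in the theory of theta invariants of Bost \cite{Bost}. Correlation inequalities for Gaussian sums at a fixed scale were found by Regev and Stephens-Davidowitz \cite{RS1}. The duplication formula that they use also gives
\begin{equation}\label{dyadic}
\theta(t;L)^2\le\theta(t/2;L)\,\theta(2t;L),
\end{equation}
which is midpoint convexity in $\log t$ for the single step size $\log2$. For upper bounds on $\theta$ in terms of the covolumes of sublattices, see \cite{RS2} and the recent work of Letwin--Reis--Rothvoss \cite{LRR}.

We ask whether Theorem \ref{ThZ} holds for all lattices. Convexity of $\log\theta$ in $t$ is a formal consequence of the Cauchy--Schwarz inequality. Convexity in $\log t$ is stronger, and it is not formal: it fails for the sum $1+e^{-t}$ when $t$ is small. Put
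\begin{equation}\label{Sigma}
\phi(u):=\log\theta(e^u;L),\qquad
\Sigma(t):=\frac{2\pi t}{\theta(t;L)}\sum_{x\in L}xx^{T}e^{-\pi t|x|^2}.
\end{equation}
Thus $\Sigma(t)$ is the normalized covariance matrix of the discrete Gaussian on $L$. It satisfies $0\prec\Sigma(t)\prec I$ (see Lemma \ref{LHess}). Our main result is the following.

\begin{theorem}\label{Th1}
For every lattice $L\subset\R^N$ the function $\phi$ is strictly convex. More precisely:
\begin{itemize}
\item[(1)] for all $t=e^u>0$,
\begin{equation}\label{main}
\phi''(u)\ \ge\ \frac14\tr\Big(\Sigma(t)\big(I-\Sigma(t/2)\big)\Big)\ >\ 0;
\end{equation}
\item[(2)] the quotient
$$\mathcal N(t):=-2t\,\frac{\theta'(t;L)}{\theta(t;L)}=\tr\Sigma(t)$$
decreases strictly from $N$ to $0$ as $t$ increases from $0$ to $\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
If $x\in L$ is drawn with probability proportional to $e^{-\pi t|x|^2}$, then $\phi''>0$ says that
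$$\Var\big(\pi t|x|^2\big)>\mathbb E\big(\pi t|x|^2\big).$$
No larger multiple of the right side is possible, since by \eqref{Poisson} both sides tend to $N/2$ as $t\to0$. Since $\theta$ is also the heat trace of a flat torus, part (2) says that the spectral dimension of every flat torus decreases with time.
\end{remark}

Convexity and the symmetry $y\mapsto1/y$ together locate the minima of several quantities.

\begin{corollary}\label{Cor1}
Let $L\subset\R^N$ be a lattice.
\begin{itemize}
\item[(1)] For each $t>0$, the function $y\mapsto\theta(ty;L)\,\theta(t/y;L)$ has the single critical point $y=1$, which is its minimum.
\item[(2)] If $\sqrt\ell\,L^*$ is isometric to $L$ for some $\ell>0$, then $t\mapsto t^{N/4}\theta(t;L)$ has the single critical point $t=1/\sqrt\ell$, which is its minimum.
\end{itemize}
\end{corollary}

\begin{remark}
The proof of Theorem \ref{Th1} writes $\phi''$ as a sum of three nonnegative terms (Proposition \ref{PId}). Its ingredients are known. They are the duplication formula, used as in \cite{RS1}; the lower bound on the Hessian of the logarithm of a heat kernel, which is the flat case of Hamilton's estimate \cite{Ham}; and a Bochner identity combined with the Gaussian Poincar\'e inequality for odd functions, as in Cordero-Erausquin--Fradelizi--Maurey \cite{CFM}. The new point is to average against the \emph{square} of the heat kernel. This square is a mixture of Gaussians, and the logarithmic gradient of the heat kernel is odd about the center of every one of them.
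\end{remark}

The main application of Theorem \ref{Th1} is to number fields, and we describe it next.

\section{Applications to the Clifford problem of van der Geer and Schoof}

Let $F$ be a number field of degree $n$, with ring of integers $\OO_F$ and discriminant $d_F$, and put
$$k_F:=\log|d_F|.$$
We recall the standard notions; see \cite{GS,Bost,BC}. A \emph{Hermitian bundle} $E$ of rank $r$ is a projective $\OO_F$-module of rank $r$, together with Hermitian norms $\|\cdot\|_\tau$ on $E\otimes_\tau\mathbb C$ for the $n$ embeddings $\tau:F\to\mathbb C$, compatible with complex conjugation. In rank one,
\begin{equation}\label{deg}
\deg E=\log\#(E/\OO_Fv)-\sum_\tau\log\|v\|_\tau\qquad\text{for any }0\ne v\in E.
\end{equation}
In general $\deg E:=\deg\bigwedge^rE$, and $\mu(E):=\deg E/r$ is the slope. The bundle is \emph{semistable} if no nonzero subbundle has larger slope. Bundles of rank one correspond to classes of Arakelov divisors, and we denote them by $D$.

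With the norm $|v|^2=\sum_\tau\|v\|_\tau^2$, the module $E$ is a lattice of rank $rn$ and covolume $|d_F|^{r/2}e^{-\deg E}$. Van der Geer and Schoof \cite{GS} introduced
$$h^0(E):=\log\theta(1;E)$$
as the arithmetic counterpart of the dimension of a space of sections. Let $\kappa$ be the inverse different with the norms $\|v\|_\tau=|\tau v|$, so that $\deg\kappa=k_F$. The lattice dual to $E$ is the one attached to $E^\dagger:=E^\vee\otimes\kappa$, which has slope $k_F-\mu(E)$. Hence \eqref{Poisson} becomes the Riemann--Roch formula
\begin{equation}\label{RR}
h^0(E)-h^0(E^\dagger)=\deg E-\frac r2\,k_F.
\end{equation}

On an algebraic curve, Clifford's theorem states that $h^0(D)\le\frac12\deg D+1$ for $0\le\deg D\le\deg\kappa$. The constant $1$ is the largest value of $h^0$ in degree zero. Apart from the trivial and canonical classes, equality occurs only on hyperelliptic curves. Van der Geer and Schoof raised the problem of an arithmetic analogue \cite[Sections 1 and 5]{GS}. Its sharp form is the following.

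\medskip
\noindent{\bf Clifford problem.} Is $h^0(D)-\frac12\deg D$ bounded, in the whole range $0\le\deg D\le k_F$, by the largest value of $h^0$ in degree zero?
\medskip

Groenewegen \cite{Gro} proved a Clifford inequality in this range with an additive term of order $n\log n$. To our knowledge this has remained the best bound. To state our answer, set
$$M_F(d):=\max_{\deg D=d}h^0(D),\qquad c_F:=M_F(0),\qquad \beta:=\sqrt{2\pi e}\;e^{-\pi}=0.1785\cdots.$$
The maximum exists because the classes of a given degree form a compact set \cite[Section 4]{GS}.

\begin{theorem}\label{ThC}
Let $F$ be any number field, of degree $n$.
\begin{itemize}
\item[(1)] The function $d\mapsto M_F(d)-d/2$ is strictly convex and symmetric about $d=k_F/2$. In particular,
\begin{equation}\label{Cliff}
h^0(D)\le\frac12\deg D+c_F\qquad\text{if }\ 0\le\deg D\le k_F.
\end{equation}
Equality holds exactly when $D$ or $D^\dagger$ has degree zero and maximizes $h^0$ in that degree.
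\item[(2)] We have $c_F\le-\log(1-\beta^n)$. Moreover $c_F\le c_\Q=0.0829\cdots$, with equality only for $F=\Q$.
\item[(3)] If $n\ge3$ and $3\beta^n\le\deg D\le k_F-3\beta^n$, then $h^0(D)<\frac12\deg D$.
\end{itemize}
\end{theorem}

On a curve the maximum in degree zero is attained at the trivial class. Van der Geer and Schoof observed that this need not be so for number fields, and conjectured it for fields that are Galois over $\Q$ or over an imaginary quadratic field \cite[Section 5]{GS}. We do not address that separate conjecture. By Theorem \ref{ThC}, it is the only obstruction to a Clifford inequality with the constant $h^0(\OO_F)$.

\begin{corollary}\label{CorC}
The inequality $h^0(D)\le\frac12\deg D+h^0(\OO_F)$ holds for all $D$ with $0\le\deg D\le k_F$ if and only if it holds in degree zero. In particular it holds for quadratic fields, quadratic extensions of imaginary quadratic fields, cyclic cubic fields and imaginary cyclic sextic fields.
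\end{corollary}

For these four families the equality $c_F=h^0(\OO_F)$ is proved in \cite{Fra}, \cite{Tran}, \cite{TT} and \cite{TTF} respectively.

The same argument works in every rank. Let $c_{F,r}$ be the supremum of $h^0$ over the semistable bundles of rank $r$ and degree zero.

\begin{theorem}\label{ThB}
If $E$ is semistable of rank $r$ and $0\le\mu(E)\le k_F$, then
$$h^0(E)\le\frac12\deg E+c_{F,r},$$
and the inequality is strict if $0<\mu(E)<k_F$. Moreover
$$c_{F,r}\le\frac{rn}{2}\log r-\log(1-\beta^{rn}).$$
\end{theorem}

Finally, the role of hyperelliptic curves is played by quadratic extensions of fields of small discriminant.

\begin{theorem}\label{ThH}
\begin{itemize}
\item[(1)] If $F$ has a subfield $K$ with $[F:K]=2$, then for every $d\in\R$
$$M_F(d)\ge\frac d2-\frac12\log|d_K|-\frac n4\log2.$$
\item[(2)] For every $n$ and every $\gamma\ge0$ there is a constant $C=C(n,\gamma)$ with the following property. If $F$ has degree $n$ and some $D$ satisfies
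$$C\le\deg D\le k_F-C,\qquad h^0(D)\ge\frac12\deg D-\gamma,$$
then $F$ is a quadratic extension of a field $K$ with $|d_K|\le C$.
\end{itemize}
\end{theorem}

\begin{remark}
A fixed field $K$ has quadratic extensions of arbitrarily large discriminant. So by part (1), for even $n$ the coefficient $\frac12$ in \eqref{Cliff} cannot be lowered, even if $c_F$ is replaced by an arbitrary function of $n$.
\end{remark}

The paper is arranged as follows. Section 3 collects the properties of the heat kernel of a flat torus that we need. Section 4 contains the formula for $\phi''$ and the key Poincar\'e inequality. We prove Theorem \ref{Th1} and Corollary \ref{Cor1} in Section 5, Theorems \ref{ThC} and \ref{ThB} in Section 6, and Theorem \ref{ThH} in Section 7.

\section{Some preliminaries}

In Sections 3 and 4 we fix $L$ and $t=e^u$, and we put
$$\Lambda:=\sqrt{\pi t}\,L,\qquad\Gamma:=2\pi\Lambda^*,\qquad\mathbb T:=\R^N/\Gamma.$$
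Integrals over $\mathbb T$ are taken with respect to the Haar probability measure. Define
\begin{equation}\label{p}
p(\xi):=\sum_{w\in\Lambda}e^{-|w|^2/2}e^{iw\cdot\xi}=C_0\sum_{v\in\Gamma}e^{-|\xi-v|^2/2}.
\end{equation}
The second equality is Poisson summation, and $C_0>0$ is a constant. The function $p$ is smooth, positive, even and $\Gamma$-periodic. For a function $g$ on $\mathbb T$ we write
$$\langle g\rangle:=\frac{\int_{\mathbb T}g\,p^2}{\int_{\mathbb T}p^2},\qquad\Var(g):=\langle g^2\rangle-\langle g\rangle^2.$$
We use the vector field $X$, the symmetric matrix field $U$ and the function $W$ given by
\begin{equation}\label{XUW}
X:=-\nabla\log p,\qquad U:=-\nabla^2\log p,\qquad W:=\frac{\Delta p}{p}=|X|^2-\tr U.
\end{equation}

The first lemma expresses $\phi''$ as an average on the torus.

\begin{lemma}\label{LPar}
We have $\langle XX^T\rangle=\frac12\Sigma(t)$ and
\begin{equation}\label{phi2}
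\phi''(u)=\Var(W)-\langle|X|^2\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbb E$ denote the mean over $w\in\Lambda$ with weights proportional to $e^{-|w|^2}$. Since $\phi(u+s)=\log\sum_{w\in\Lambda}e^{-e^s|w|^2}$, two differentiations at $s=0$ give
$$\phi''(u)=\mathbb E|w|^4-\big(\mathbb E|w|^2\big)^2-\mathbb E|w|^2.$$
By \eqref{p} and Parseval's identity, $\int p^2=\sum_we^{-|w|^2}$. Applying the same identity to $\int\nabla p\,\nabla p^T$, $\int p\,\Delta p$ and $\int(\Delta p)^2$, we get
$$\langle XX^T\rangle=\mathbb E\,ww^T,\qquad\langle W\rangle=-\mathbb E|w|^2,\qquad\langle W^2\rangle=\mathbb E|w|^4.$$
This proves \eqref{phi2}. Writing $w=\sqrt{\pi t}\,x$ gives $\mathbb E\,ww^T=\frac12\Sigma(t)$.
\end{proof}

Next we recall the duplication formula. For each class $c\in\Gamma/2\Gamma$ choose a representative $v_c\in\Gamma$, and put
$$q_c(\xi):=C_0\sum_{v\in v_c+2\Gamma}e^{-|\xi-v/2|^2}.$$

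\begin{lemma}\label{LDup}
For all $\xi,\eta\in\R^N$,
\begin{equation}\label{dup}
p(\xi+\eta)\,p(\xi-\eta)=\sum_{c\in\Gamma/2\Gamma}q_c(\xi)\,q_c(\eta).
\end{equation}
Let $G$ be a centered Gaussian vector in $\R^N$ with covariance $\frac12I$. There are positive numbers $a_c$ with sum $1$ such that, for every continuous function $g$ on $\mathbb T$,
\begin{equation}\label{mix}
\langle g\rangle=\sum_{c\in\Gamma/2\Gamma}a_c\;\mathbb E\,g\Big(\frac{v_c}2+G\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $v,v'\in\Gamma$ the parallelogram law gives
$$\frac12|\xi+\eta-v|^2+\frac12|\xi-\eta-v'|^2=\Big|\xi-\frac{v+v'}2\Big|^2+\Big|\eta-\frac{v-v'}2\Big|^2.$$
The map $(v,v')\mapsto(v+v',v-v')$ is a bijection from $\Gamma\times\Gamma$ onto the set of pairs in $\Gamma\times\Gamma$ that are congruent modulo $2\Gamma$. This proves \eqref{dup}.

Taking $\eta=0$ we obtain $p^2=\sum_cq_c(0)\,q_c$. The function $q_c$ is the $\Gamma$-periodization of $C_0e^{-|\xi-v_c/2|^2}$. Unfolding the integrals over $\mathbb T$ gives \eqref{mix}, with $a_c$ proportional to $q_c(0)$.
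\end{proof}

In the next lemma, the bound $U\prec I$ is the flat case of \cite{Ham}, and the bound $U(\xi)\preceq U(0)$ is due to Regev and Stephens-Davidowitz \cite{RS1}. We include the short proofs.

\begin{lemma}\label{LHess}
For every $\xi\in\R^N$,
$$U(\xi)\preceq U(0)=\Sigma(t/2)\prec I.$$
Consequently $0\prec\Sigma(s)\prec I$ for all $s>0$.
\end{lemma}

\begin{proof}
By the second formula in \eqref{p},
$$\log p(\xi)=\log C_0-\frac{|\xi|^2}2+\log\sum_{v\in\Gamma}e^{\xi\cdot v-|v|^2/2}.$$
Hence $I-U(\xi)$ is the covariance matrix of a probability measure that charges every point of $\Gamma$. It is therefore positive definite. By the first formula in \eqref{p},
$$U(0)=\frac{\sum_www^Te^{-|w|^2/2}}{\sum_we^{-|w|^2/2}}=\Sigma(t/2),$$
and this matrix is positive definite because $\Lambda$ spans $\R^N$.

By \eqref{dup} we have $\sum_cq_c(\zeta)^2=p(2\zeta)p(0)$. By \eqref{dup} again and the Cauchy--Schwarz inequality,
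$$p(\xi)^2p(\eta)^2=\Big(\sum_cq_c\Big(\frac{\xi+\eta}2\Big)q_c\Big(\frac{\xi-\eta}2\Big)\Big)^2\le p(0)^2\,p(\xi+\eta)\,p(\xi-\eta).$$
Take logarithms and expand to second order at $\eta=0$. This gives $-\eta\cdot U(0)\eta\le-\eta\cdot U(\xi)\eta$ for all $\eta$. The last assertion follows because $t$ is arbitrary.
\end{proof}

\section{The second derivative of $\phi$}

Let $\|U\|$ denote the Hilbert--Schmidt norm, and set
$$\mathcal A:=\langle\|U\|^2\rangle,\qquad\mathcal B:=\langle|X|^2\rangle,\qquad\mathcal C:=\langle X\cdot UX\rangle.$$
In this section we first prove an exact formula for $\phi''$, and then determine the sign of its middle term.

\begin{proposition}\label{PId}
We have
\begin{equation}\label{Id}
\phi''(u)=\frac14\Var(\tr U)+\frac34\big(\mathcal A-2\mathcal B\big)+\frac12\big(\mathcal B-\mathcal C\big).
\end{equation}
\end{proposition}

\begin{proof}
Since $\nabla(p^2)=-2p^2X$, every smooth vector field $Y$ on $\mathbb T$ satisfies
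\begin{equation}\label{ibp}
\langle\dv Y\rangle=2\langle X\cdot Y\rangle.
\end{equation}
Put $R:=2|X|^2-\tr U$. The Jacobian matrix of $X$ is $U$, so $\dv X=\tr U$. Taking $Y=gX$ in \eqref{ibp}, we get
\begin{equation}\label{Rg}
\langle Rg\rangle=\langle X\cdot\nabla g\rangle\qquad\text{for every smooth function $g$ on $\mathbb T$}.
\end{equation}
In particular $\langle R\rangle=0$.

Because $U$ is a Hessian, $\sum_i\partial_iU_{ij}=\partial_j\tr U$. Hence
$$\dv(UX)=X\cdot\nabla\tr U+\|U\|^2.$$
Taking $Y=UX$ in \eqref{ibp}, and using also $\nabla|X|^2=2UX$, we find
\begin{equation}\label{two}
\langle X\cdot\nabla\tr U\rangle=2\mathcal C-\mathcal A,\qquad\langle X\cdot\nabla|X|^2\rangle=2\mathcal C.
\end{equation}
Now apply \eqref{Rg} to $g=W$ and to $g=R$. By \eqref{XUW} and \eqref{two},
$$\langle RW\rangle=2\mathcal C-(2\mathcal C-\mathcal A)=\mathcal A,\qquad
\langle R^2\rangle=4\mathcal C-(2\mathcal C-\mathcal A)=\mathcal A+2\mathcal C.$$
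Since $W-\frac12R=-\frac12\tr U$ and $\langle R\rangle=0$, it follows that
$$\frac14\Var(\tr U)=\Var(W)-\langle RW\rangle+\frac14\langle R^2\rangle=\Var(W)-\frac34\mathcal A+\frac12\mathcal C.$$
Substituting this value of $\Var(W)$ in \eqref{phi2} gives \eqref{Id}.
\end{proof}

The next proposition is the key step. The measure $p^2\,d\xi$ is not log-concave, but each of its components in \eqref{mix} is Gaussian, and $X$ has mean zero on each component separately.

\begin{proposition}\label{PPoin}
We have $\mathcal A\ge2\mathcal B$.
\end{proposition}

\begin{proof}
Fix $c\in\Gamma/2\Gamma$. Since $p$ is even and $\Gamma$-periodic,
$$p\Big(\frac{v_c}2+\eta\Big)=p\Big(-\frac{v_c}2-\eta\Big)=p\Big(\frac{v_c}2-\eta\Big).$$
So the map $\eta\mapsto X(v_c/2+\eta)$ is odd, and $\mathbb E\,X(v_c/2+G)=0$.

For the vector $G$, whose covariance is $\frac12I$, the Gaussian Poincar\'e inequality states that $\mathbb Ef(G)^2\le\frac12\mathbb E|\nabla f(G)|^2$ whenever $f$ is smooth, has bounded gradient, and $\mathbb Ef(G)=0$. Apply it to each component of $X(v_c/2+\cdot)$ and add the results:
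$$\mathbb E\,\Big|X\Big(\frac{v_c}2+G\Big)\Big|^2\le\frac12\,\mathbb E\,\Big\|U\Big(\frac{v_c}2+G\Big)\Big\|^2.$$
Multiply by $a_c$ and sum over $c$. By \eqref{mix} we obtain $\mathcal B\le\frac12\mathcal A$.
\end{proof}

\section{Proofs of Theorem \ref{Th1} and Corollary \ref{Cor1}}

\noindent{\bf Proof of Theorem \ref{Th1}.}
The first term in \eqref{Id} is a variance, and the second is nonnegative by Proposition \ref{PPoin}. For the third, Lemmas \ref{LHess} and \ref{LPar} give
$$\mathcal B-\mathcal C=\langle X\cdot(I-U)X\rangle\ge\big\langle X\cdot\big(I-\Sigma(t/2)\big)X\big\rangle
=\frac12\tr\Big(\Sigma(t)\big(I-\Sigma(t/2)\big)\Big).$$
The trace of a product of two positive definite matrices is positive. This proves \eqref{main}.

Since $\mathcal N(e^u)=-2\phi'(u)$, the function $\mathcal N$ is strictly decreasing. By \eqref{theta} it tends to $0$ as $t\to\infty$. Differentiating \eqref{Poisson} gives $\mathcal N_L(t)+\mathcal N_{L^*}(1/t)=N$, so it tends to $N$ as $t\to0$. \qed

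\medskip
\noindent{\bf Proof of Corollary \ref{Cor1}.}
In (1), put $y=e^s$. The logarithm of the function is $\phi(u+s)+\phi(u-s)$, which is even in $s$ and has positive second derivative.

In (2), we have $V(L)=\ell^{N/4}$ and $\theta(t;L^*)=\theta(t/\ell;L)$. By \eqref{Poisson}, $t^{N/4}\theta(t;L)$ is invariant under $t\mapsto1/(\ell t)$. So its logarithm $\phi(u)+Nu/4$ is symmetric about $u=-\frac12\log\ell$, and it has positive second derivative. \qed

\section{Proofs of Theorems \ref{ThC} and \ref{ThB}}

For $\delta\in\R$ let $E(\delta)$ be the bundle obtained from $E$ by multiplying all the norms by $e^{-\delta/n}$. Then
\begin{equation}\label{twist}
\mu(E(\delta))=\mu(E)+\delta,\qquad h^0(E(\delta))=\log\theta(e^{-2\delta/n};E).
\end{equation}
Semistability is preserved by duality and by tensoring with a bundle of rank one (see \cite{BC}). So if $E$ is semistable, then so are $E(\delta)$ and $E^\dagger$. Every bundle of rank one is semistable.

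We need two standard estimates. The first is the argument of \cite[Section 5]{GS}.

\begin{lemma}\label{Lmin}
If $E$ is semistable of slope $\mu$, then $|v|^2\ge ne^{-2\mu/n}$ for every nonzero $v\in E$.
\end{lemma}

\begin{proof}
The subbundle $Fv\cap E$ has rank one and degree at most $\mu$. By \eqref{deg}, $\prod_\tau\|v\|_\tau\ge e^{-\mu}$. The arithmetic-geometric mean inequality finishes the proof.
\end{proof}

The second is a case of Banaszczyk's tail bound \cite{Ban}.

\begin{lemma}\label{LBan}
Let $L$ have rank $N$, let $a\ge0$, and suppose that $|x|^2\ge N-2a$ for all nonzero $x\in L$. Then
$$1-\theta(1;L)^{-1}\le\beta^Ne^{(2\pi-1)a}.$$
\end{lemma}

\begin{proof}
Put $s=1/(2\pi)$. Since $t^{N/2}\theta(t;L)$ is increasing,
$$\theta(1;L)-1\le e^{-\pi(1-s)(N-2a)}\,\theta(s;L)\le e^{-(\pi-\frac12)(N-2a)}(2\pi)^{N/2}\,\theta(1;L).$$
The factor in front of $\theta(1;L)$ equals $\beta^Ne^{(2\pi-1)a}$.
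\end{proof}

Define the Clifford excess of a bundle by
$$\Phi(E):=h^0(E)-\frac12\deg E.$$
We divide the proofs into four steps.

\medskip
\noindent{\bf Step 1: Convexity and symmetry of $\Phi$.}
By \eqref{twist} and Theorem \ref{Th1}, the function $\delta\mapsto\Phi(E(\delta))$ is strictly convex. By \eqref{RR} and $\deg E^\dagger=rk_F-\deg E$,
\begin{equation}\label{sym}
\Phi(E^\dagger)=\Phi(E).
\end{equation}

\medskip
\noindent{\bf Step 2: Reduction to slope zero.}
Let $E$ be semistable of slope $\mu$, with $0<\mu<k_F$. Put
$$E_0:=E(-\mu),\qquad E_1:=E(k_F-\mu)^\dagger,\qquad\lambda:=\mu/k_F.$$
Both $E_0$ and $E_1$ are semistable of degree zero. Apply Step 1 on the interval $-\mu\le\delta\le k_F-\mu$, and use \eqref{sym} at the right endpoint. We get
$$\Phi(E)<(1-\lambda)\,h^0(E_0)+\lambda\,h^0(E_1)\le c_{F,r}.$$
If $\mu=0$, then $\Phi(E)\le c_{F,r}$ by definition. If $\mu=k_F$, the same follows from \eqref{sym}. This proves the first assertion of Theorem \ref{ThB}. For $r=1$ it proves \eqref{Cliff} with its cases of equality, and Corollary \ref{CorC} follows.

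The function $M_F(d)-d/2$ is the maximum of $\Phi(D_0(d))$ over the classes $D_0$ of degree zero. An attained maximum of strictly convex functions is strictly convex, and \eqref{sym} gives the symmetry. This completes the proof of Theorem \ref{ThC}(1).

\medskip
\noindent{\bf Step 3: The size of the constants.}
Let $E$ be semistable of rank $r$ and degree zero. By Lemma \ref{Lmin}, the lattice $\sqrt r\,E$ satisfies the hypothesis of Lemma \ref{LBan} with $N=rn$ and $a=0$. Therefore
$$\theta(1;E)\le r^{rn/2}\,\theta(r;E)\le\frac{r^{rn/2}}{1-\beta^{rn}}.$$
This completes the proof of Theorem \ref{ThB}, and it gives $c_F\le-\log(1-\beta^n)$.

For $n\ge2$ we obtain $c_F\le-\log(1-\beta^2)<0.033$. For $F=\Q$ there is only one class of degree zero, and $c_\Q=\log\theta(1;\Z)=0.0829\cdots$. This proves Theorem \ref{ThC}(2).

\medskip
\noindent{\bf Step 4: The interior range.}
Let $n\ge3$ and $a=3\beta^n$. Since $\beta^3<0.006$, we have $a<0.018$ and $e^{(2\pi-1)a}<1.11$. If $\deg D=a$, then by Lemma \ref{Lmin} every nonzero $v\in D$ satisfies $|v|^2\ge ne^{-2a/n}\ge n-2a$. By Lemma \ref{LBan},
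$$h^0(D)\le-\log(1-1.11\beta^n)\le\frac{1.11\beta^n}{1-1.11\beta^n}<1.12\beta^n<\frac a2.$$
So $M_F(d)-d/2$ is negative at $d=a$, and by symmetry also at $d=k_F-a$. By convexity it is negative between these two points. This proves Theorem \ref{ThC}(3). \qed

\section{Proof of Theorem \ref{ThH}}

\noindent{\bf Proof of (1).}
Take $D=\OO_F(d)$, where $\OO_F$ carries the norms $|\tau v|$. Each embedding of $K$ has two extensions to $F$. So the sublattice $\OO_K\subset D$ has rank $n/2$ and covolume
$$\big(\sqrt2\,e^{-d/n}\big)^{n/2}|d_K|^{1/2}=2^{n/4}e^{-d/2}|d_K|^{1/2}.$$
By \eqref{Poisson}, every lattice $L$ satisfies $\theta(1;L)\ge1/V(L)$. Applying this to the sublattice gives the claim. \qed

\medskip
\noindent{\bf Proof of (2).}
All implied constants below depend only on $n$ and $\gamma$. The hypotheses are invariant under $D\mapsto D^\dagger$, by \eqref{sym}. So we may assume that $d:=\deg D\le k_F/2$. Put
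$$s:=d/n,\qquad B:=k_F/n,\qquad D_0:=D(-d).$$
Then $C/n\le s\le B/2$ and $\deg D_0=0$.

\medskip
\noindent{\bf Step 1: The successive minima of $D_0$.}
Let $e^{\ell_1}\le\dots\le e^{\ell_n}$ be the successive minima of the lattice $D_0$. By Minkowski's reduction theory \cite{Sie}, this lattice has a basis $b_1,\dots,b_n$ such that
$$\Big|\sum_iz_ib_i\Big|^2\asymp\sum_iz_i^2e^{2\ell_i}\qquad\text{for all }z\in\R^n.$$
We compare the covolume, the dual lattice and the theta function of $D_0$ with those of this diagonal form. Since $\log\theta(e^{-2y};\Z)=y_++O(1)$, where $y_+=\max(y,0)$, we obtain
\begin{equation}\label{red}
\sum_i\ell_i=\frac{nB}2+O(1),\qquad h^0(D)=\sum_i(s-\ell_i)_++O(1),
\end{equation}
and the shortest nonzero vector of $D_0^\dagger$ has length $\asymp e^{-\ell_n}$. Lemma \ref{Lmin}, applied to $D_0$ and to $D_0^\dagger$, now gives
$$0\le\ell_i\le B+O(1).$$
Hence \eqref{red} remains true with $\ell_i':=\min(\ell_i,B)$ in place of $\ell_i$.

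\medskip
\noindent{\bf Step 2: Exactly half of the minima are bounded.}
Put
$$g_i:=s\Big(1-\frac{\ell_i'}B\Big)-(s-\ell_i')_+.$$
If $\ell_i>s$, then $g_i\ge0$. If $\ell_i\le s$, then $g_i=\ell_i(1-s/B)\ge\ell_i/2\ge0$. By \eqref{red} and the hypothesis on $h^0(D)$,
$$\sum_ig_i=\frac d2-h^0(D)+O(1)\le O(1).$$
So every $\ell_i$ with $\ell_i\le s$ is $O(1)$. Let $j$ be the number of such indices. Then $h^0(D)=js+O(1)$ by \eqref{red}. On the other hand, $h^0(D)=ns/2+O(1)$ by the hypothesis and Theorem \ref{ThC}. If $C$ is large, this forces $j=n/2$.

Thus there are linearly independent vectors $v_1,\dots,v_j\in D_0$ of length at most $A$, where $A=A(n,\gamma)\ge1$. Every vector of $D_0$ of length at most $e^s$ lies in their rational span $S$.

\medskip
\noindent{\bf Step 3: The short vectors span a subfield.}
Let $m:=\#(D_0/\OO_Fv_1)$. Since $\deg D_0=0$, formula \eqref{deg} gives $m=\prod_\tau\|v_1\|_\tau$. Hence $1\le m\le A^n$, and $\|v_1\|_\tau\ge A^{1-n}$ for every $\tau$. The elements $y_i:=m\,v_i/v_1$ of $F$ therefore lie in $\OO_F$, and all their conjugates have modulus at most $A^{2n}$.

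For $i,l\le j$ the vector $y_iv_l$ belongs to $D_0$ and has length at most $A^{2n+1}$. If $C$ is large, then $A^{2n+1}\le e^s$, and so $y_iv_l\in S$. It follows that
$$K:=\Q y_1+\dots+\Q y_j=v_1^{-1}S$$
contains $1$ and is closed under multiplication. Hence $K$ is a subfield of $F$ of degree $n/2$. It has a basis of algebraic integers with bounded conjugates, so $|d_K|=O(1)$. Enlarging $C$ once more completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Ban} W. Banaszczyk, New bounds in some transference theorems in the geometry of numbers, \emph{Math. Ann.} 296 (1993), 625--635.

\bibitem{Bost} J.-B. Bost, \emph{Theta Invariants of Euclidean Lattices and Infinite-Dimensional Hermitian Vector Bundles over Arithmetic Curves}, Progr. Math. 334, Birkh\"auser, 2020.

\bibitem{BC} J.-B. Bost and H. Chen, Concerning the semistability of tensor products in Arakelov geometry, \emph{J. Math. Pures Appl.} 99 (2013), 436--488.

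\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi and B. Maurey, The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems, \emph{J. Funct. Anal.} 214 (2004), 410--427.

\bibitem{FS} M. Faulhuber and S. Steinerberger, Optimal Gabor frame bounds for separable lattices and estimates for Jacobi theta functions, \emph{J. Math. Anal. Appl.} 445 (2017), 407--422.

\bibitem{Fra} P. Francini, The size function $h^0$ for quadratic number fields, \emph{J. Th\'eor. Nombres Bordeaux} 13 (2001), 125--135.

\bibitem{GS} G. van der Geer and R. Schoof, Effectivity of Arakelov divisors and the theta divisor of a number field, \emph{Selecta Math. (N.S.)} 6 (2000), 377--398.

\bibitem{Gro} R. P. Groenewegen, An arithmetic analogue of Clifford's theorem, \emph{J. Th\'eor. Nombres Bordeaux} 13 (2001), 143--156.

\bibitem{Ham} R. S. Hamilton, A matrix Harnack estimate for the heat equation, \emph{Comm. Anal. Geom.} 1 (1993), 113--126.

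\bibitem{LRR} B. Letwin, V. Reis and T. Rothvoss, Strongly log-concave measures and lattices, arXiv:2610.29238.

\bibitem{Mon} H. L. Montgomery, Minimal theta functions, \emph{Glasgow Math. J.} 30 (1988), 75--85.

\bibitem{RS1} O. Regev and N. Stephens-Davidowitz, An inequality for Gaussians on lattices, \emph{SIAM J. Discrete Math.} 31 (2017), 749--757.

\bibitem{RS2} O. Regev and N. Stephens-Davidowitz, A reverse Minkowski theorem, \emph{Ann. of Math.} 199 (2024), 1--49.

\bibitem{Sie} C. L. Siegel, \emph{Lectures on the Geometry of Numbers}, Springer, 1989.

\bibitem{Tran} H. T. N. Tran, The size function for quadratic extensions of complex quadratic fields, arXiv:1504.01045.

\bibitem{TT} H. T. N. Tran and P. Tian, The size function for cyclic cubic fields, arXiv:1609.02858.

\bibitem{TTF} H. T. N. Tran, P. Tian and A. Feaver, The size function for imaginary cyclic sextic fields, arXiv:2302.05987.

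\end{thebibliography}

\end{document}
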